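\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Id}{\mathrm{Id}}

\title[The positive critical point as a fixed point]{The positive critical point of the superpotential of a flag variety as a fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Judd proved that the superpotential of the full flag variety of type $A$ has, for each dominant weight, exactly one totally positive critical point over the field of Puiseux series. He also showed that this point has weight zero and that its valuation lies in the string polytope. We give a short elementary proof of this theorem. Solving each critical point equation for its own variable turns the system into a fixed point problem. One contraction estimate then determines the valuations, the leading coefficients and all higher coefficients, and so gives existence and uniqueness together.
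\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G=SL_n(\C)$ and let $B$ be a Borel subgroup. The mirror of the flag variety $G/B$, constructed by Givental \cite{G} and Rietsch \cite{R08}, is a family of varieties $Z_q$ with regular functions $\W_q$, indexed by the points $q$ of the dual torus. The same functions occur in the theory of geometric crystals of Berenstein and Kazhdan \cite{BK}. Take $q=t^\lambda$, where $\lambda$ is a dominant weight, and work over the field $\K$ of Puiseux series in $t$. The totally positive points at which $\W_q$ has non-negative valuation then tropicalise to a string polytope for the representation of highest weight $\lambda$.

Judd \cite[Theorem 5.1]{J} found a canonical point in this polytope. He proved that $\W_{t^\lambda}$ has a unique totally positive critical point $p_\lambda$, that the critical value has non-negative valuation, and that $p_\lambda$ has weight zero. We give a new proof of all three statements, which together form Theorem \ref{main} below.

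\begin{example}
For $G=SL_2(\C)$ the superpotential is $t^{\lambda_1}/x+x/t^{\lambda_2}$. Its positive critical point is the geometric mean $x=t^{(\lambda_1+\lambda_2)/2}$, whose valuation is the midpoint of $[\lambda_2,\lambda_1]$.
\end{example}

Over the real numbers, existence and uniqueness of a positive critical point follow from convexity, see Rietsch \cite[Theorem 10.2]{R06} and Galkin \cite{Ga}. The difficulty over $\K$ is that the terms of the superpotential have different orders of magnitude, which are not known in advance. In \cite{J} the terms, which are the arrows of a quiver, are sorted into layers by repeatedly extracting paths of least slope. A real minimisation problem and a sequence of linear problems are then solved on each layer. Uniqueness of the valuations needs a separate induction on $n$, with a case analysis of signs. Later Judd and Rietsch \cite{JR} proved existence and uniqueness in much greater generality, for positive Laurent polynomials whose Newton polytope is full-dimensional with $0$ in its interior. There the valuations are found by a recursive polyhedral construction.

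Our proof does not sort the terms. We write the critical point equation at a vertex $v$ of the quiver as
$$x_v^2=\Big(\sum_{v\to w}x_w\Big)\Big(\sum_{u\to v}x_u^{-1}\Big)^{-1}.$$
So, as for $SL_2$, each variable is the geometric mean of a quantity formed from its successors and a quantity formed from its predecessors. In logarithmic coordinates every real map of this shape is a contraction for one explicit norm (Lemma \ref{contraction}). This applies to the equations for the valuations and to those for the leading coefficients. It also shows that the matrix governing the higher coefficients is invertible. The valuation lies in the polytope because the contraction preserves the polytope, and the weight is found by differentiating along a curve.

The order in which we solve for valuations, leading coefficients and higher coefficients is that of \cite{J}. The quiver formula for the superpotential is due to Givental and Rietsch \cite{G,R06,R08}, and we include a direct proof. The curves used for the weight are the orbits of the geometric crystal operators of \cite{BK}. The fixed point argument also has relatives in other fields. Solving for one variable as above is the basic step of Osborne's method for balancing matrices \cite{O}. The equations for the valuations are a variant of those for the cost function of a Richman game \cite{LLPU}. Contraction in a weighted maximum norm is a standard device in dynamic programming \cite[Chapter 2]{BT}. No result from these works is assumed. Apart from the standard facts which define the totally positive part, the only tool we use for Theorem \ref{main} is the contraction mapping theorem in $\R^N$.

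\section{Background and Notation}

We use the conventions of \cite{J}. Let $\K=\bigcup_{M\ge1}\C((t^{1/M}))$. For $x\in\K^*$ write $\val(x)$ for the exponent of its leading term, and let $\K_{>0}$ be the set of series whose leading coefficient is real and positive. The other coefficients may be complex. This set is closed under addition, multiplication and division, and
\begin{equation}\label{valsum}
\val(x+x')=\min\{\val(x),\val(x')\}\qquad\text{for }x,x'\in\K_{>0}.
\end{equation}

Let $n\ge2$ and $G^\vee=PGL_n$. Write $B^\vee$, $B^\vee_-$, $U^\vee$ and $T^\vee$ for its upper triangular, lower triangular, upper unitriangular and diagonal subgroups. Put $\bx_i(a)=\Id+aE_{i,i+1}$. The longest element $w_0$ of the Weyl group has length $N=n(n-1)/2$, and is represented by the matrix with $\bar w_0e_k=(-1)^{k-1}e_{n+1-k}$. For $u\in U^\vee$ let $\chi(u)=\sum_iu_{i,i+1}$, so that $\chi(uu')=\chi(u)+\chi(u')$.

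Each point $b$ of the variety $Z=B^\vee_-\cap B^\vee\bar w_0B^\vee$ has a unique factorisation $b=u_1\bar w_0q^{-1}u_2$ with $u_1,u_2\in U^\vee$ and $q\in T^\vee$. Its highest weight, superpotential and weight are
$$\mathrm{hw}(b)=q,\qquad \W(b)=\chi(u_1)+\chi(u_2),\qquad \mathrm{wt}(b)=\mathrm{diag}(b_{nn}^{-1},\dots,b_{11}^{-1})\in T^\vee .$$
Let $Z_q=\mathrm{hw}^{-1}(q)$ and let $\W_q$ be the restriction of $\W$ to $Z_q$. By the Gauss decomposition, $b\mapsto u_1$ identifies $Z_q$ with the open subset $U^\vee\cap B^\vee_-\bar w_0B^\vee_-$ of $U^\vee$.

From now on $\lambda$ is a dominant integral weight, represented by integers $\lambda_1\ge\dots\ge\lambda_n$, and $q=t^\lambda$ is the diagonal matrix with entries $q_i=t^{\lambda_i}$. We regard the points $u_1\bar w_0q^{-1}u_2$ of $Z_q(\K)$ as matrices in $GL_n(\K)$.

\section{Toric charts}

We first recall how the totally positive part is defined (see \cite{L} and \cite[\S\S4--5]{BZ}). For each reduced expression $(i_1,\dots,i_N)$ of $w_0$, the map
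$$(a_1,\dots,a_N)\mapsto u_1=\bx_{i_1}(a_1)\cdots\bx_{i_N}(a_N)$$
is an open embedding of an $N$-dimensional torus in $U^\vee\cap B^\vee_-\bar w_0B^\vee_-\simeq Z_q$. The transition maps between these charts are subtraction-free, so the image of $(\K_{>0})^N$ does not depend on the reduced expression. This image is $Z_{t^\lambda}(\K_{>0})$. The twisted charts of \cite{BZ}, used in \cite[\S3]{J}, are related to these by subtraction-free maps in both directions, so they define the same set. Put
$$Z_{t^\lambda}(\K_{>0})^+=\{b\in Z_{t^\lambda}(\K_{>0}):\val(\W(b))\ge0\}.$$

Givental's quiver has vertex set $\V=\{v_{ij}:1\le j\le i\le n\}$. It has a vertical arrow $v_{i+1,j}\to v_{ij}$ and a horizontal arrow $v_{i,j+1}\to v_{ij}$ whenever both ends exist. For $n=3$ it is
$$\begin{array}{ccccc}
v_{11}\\
\uparrow\\
v_{21}&\leftarrow&v_{22}\\
\uparrow&&\uparrow\\
v_{31}&\leftarrow&v_{32}&\leftarrow&v_{33}.
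\end{array}$$
Let $\V^*$ be the set of diagonal vertices $v_{ii}$, and let $\V^\bullet=\V\setminus\V^*$. Every vertex in $\V^\bullet$ has at least one incoming and at least one outgoing arrow, and $i+j$ drops by one along every arrow.

Attach a non-zero variable $x_v=x_{ij}$ to each $v=v_{ij}\in\V^\bullet$, and set $x_{ii}=q_i$. Define
$$A_j=\bx_1\Big(\frac{x_{n-1,j}}{x_{n,j}}\Big)\,\bx_2\Big(\frac{x_{n-2,j}}{x_{n-1,j}}\Big)\cdots\bx_{n-j}\Big(\frac{x_{j,j}}{x_{j+1,j}}\Big)\quad(1\le j<n),\qquad A_n=\Id,$$
and let $\theta(x)$ be the point of $Z_q$ with $u_1=A_1\cdots A_n$. This is the chart for the reduced expression $(1,\dots,n-1,\,1,\dots,n-2,\,\dots,\,1)$, after an invertible monomial change of variables whose coefficients are powers of $t$. Hence $\theta$ is an open embedding, and it maps $(\K_{>0})^{\V^\bullet}$ onto $Z_{t^\lambda}(\K_{>0})$.

\begin{lemma}[Givental, Rietsch]\label{chart}
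We have $\W(\theta(x))=\sum_{u\to v}x_v/x_u$, where the sum is over all arrows.
\end{lemma}

\begin{proof}
By additivity, $\chi(u_1)$ is the sum over the vertical arrows. It remains to find $\chi(u_2)$. The matrix $A_j^{-1}$ is upper bidiagonal. The matrix $A_j$ agrees with the identity outside its top left block of size $n+1-j$, and inside this block
$$(A_j)_{kl}=x_{n+1-l,j}/x_{n+1-k,j}\qquad(k\le l).$$

Let $L$ be the matrix whose $j$th row is the first row of $(A_1\cdots A_{j-1})^{-1}$. This inverse is a product of $j-1$ bidiagonal matrices, so $L$ is lower triangular. The $j$th row of $Lu_1$ is the first row of $A_j\cdots A_n$. It vanishes beyond position $n+1-j$, and for $j<n$ its entries in positions $n+1-j$ and $n-j$ are
$$(A_j)_{1,n+1-j}=\frac{q_j}{x_{nj}}\qquad\text{and}\qquad(A_jA_{j+1})_{1,n-j}=\frac{q_{j+1}}{x_{nj}}\,S_j,\quad\text{where }S_j=\sum_{i=j+1}^n\frac{x_{ij}}{x_{i,j+1}}.$$
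Therefore $R=Lu_1\bar w_0q^{-1}$ is upper triangular, with $R_{jj}=(-1)^{j-1}/x_{nj}$ and $R_{j,j+1}=-R_{jj}S_j$. But $Ru_2=L\,\theta(x)$ is lower triangular, so its $(j,j+1)$ entry $R_{jj}(u_2)_{j,j+1}+R_{j,j+1}$ is zero. Thus $(u_2)_{j,j+1}=S_j$, and $\chi(u_2)$ is the sum over the horizontal arrows.
\end{proof}

\section{Critical points of $\W$}

\begin{theorem}[Judd]\label{main}
For every dominant integral weight $\lambda$, the function $\W_{t^\lambda}$ has exactly one critical point $p_\lambda$ in $Z_{t^\lambda}(\K_{>0})$. It belongs to $Z_{t^\lambda}(\K_{>0})^+$ and satisfies $\mathrm{wt}(p_\lambda)=\Id$.
\end{theorem}

By Lemma \ref{chart}, the point $\theta(x)$ is critical exactly when $\sum_{u\to v}x_v/x_u=\sum_{v\to w}x_w/x_v$ at each $v\in\V^\bullet$. Here and below such sums run over the predecessors $u$, or the successors $w$, of the fixed vertex $v$. For positive $x$ the condition is equivalent to
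\begin{equation}\label{crit}
x_v^2=\Big(\sum_{v\to w}x_w\Big)\Big(\sum_{u\to v}x_u^{-1}\Big)^{-1}\qquad(v\in\V^\bullet).
\end{equation}

Call a real function $f$ of finitely many real variables \emph{non-expanding} if $|f(y)-f(y')|\le\max_k|y_k-y'_k|$. The functions
$$\max_k y_k,\qquad\min_k y_k,\qquad\log\sum_k e^{y_k},\qquad-\log\sum_k e^{-y_k},$$
formed from any non-empty subset of the variables, are non-expanding. Indeed each is non-decreasing in every variable, and increases by $c$ when $c$ is added to all the variables.

\begin{lemma}\label{contraction}
Let $E\simeq\R^{\V^\bullet}$ be the set of $y\in\R^\V$ with prescribed values on $\V^*$. Suppose $\Psi:E\to E$ has the form
$$\Psi(y)_v=\tfrac12f_v\big((y_w)_{v\to w}\big)+\tfrac12g_v\big((y_u)_{u\to v}\big)\qquad(v\in\V^\bullet)$$
with all $f_v$ and $g_v$ non-expanding. Then $\Psi$ is a contraction, with constant $1-1/(4n^2)$, for the norm
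$$\|y\|=\max_{v\in\V^\bullet}\frac{|y_v|}{h(v)},\qquad\text{where }h(v_{ij})=4n^2-(i+j)^2.$$
In particular $\Psi$ has a unique fixed point, and the iterates of any point of $E$ converge to it.
\end{lemma}

\begin{proof}
We have $h>0$ on $\V^\bullet$ and $h\ge0$ on $\V^*$. So if $y,y'\in E$ and $c=\|y-y'\|$, then $|y_v-y'_v|\le c\,h(v)$ for all $v\in\V$. Since $i+j$ drops by one along every arrow, $\frac12(h(u)+h(w))=h(v)-1$ whenever $u\to v\to w$. Hence for $v\in\V^\bullet$,
\[|\Psi(y)_v-\Psi(y')_v|\le c\,(h(v)-1)\le\Big(1-\frac1{4n^2}\Big)c\,h(v).\qedhere\]
\end{proof}

\subsection*{Existence and uniqueness}
We show that \eqref{crit} has exactly one positive solution.

\smallskip\noindent\emph{Valuations.}
By \eqref{valsum}, the valuations $\delta_v$ of any positive solution satisfy $\delta_{v_{ii}}=\lambda_i$ and
\begin{equation}\label{trop}
\delta_v=\tfrac12(\delta_v^++\delta_v^-)\quad(v\in\V^\bullet),\qquad\text{where }\ \delta_v^+=\min_{v\to w}\delta_w,\quad\delta_v^-=\max_{u\to v}\delta_u.
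\end{equation}
By Lemma \ref{contraction} this system has a unique real solution, which we now call $\delta$. To see that $\delta$ is rational, choose for each $v\in\V^\bullet$ vertices $w(v)$ and $u(v)$ attaining the minimum and the maximum. Then $\delta$ solves the linear system $y_{v_{ii}}=\lambda_i$, $y_v=\frac12(y_{w(v)}+y_{u(v)})$. This system has rational coefficients and, by the lemma again, only one real solution. So that solution is rational.

\smallskip\noindent\emph{Leading coefficients.}
Let $M$ be any positive integer such that $M\delta$ is integral, and put $s=t^{1/M}$. The exponential is a bijection from the series in $\C[[s]]$ with real constant term to those with positive real constant term. So the positive points over $\C((s))$ with valuation $\delta$ are parametrised bijectively by
$$x_v=t^{\delta_v}e^{Y_v},\qquad Y=y^{(0)}+y^{(1)}s+y^{(2)}s^2+\cdots,$$
where $y^{(0)}\in\R^{\V^\bullet}$, $y^{(k)}\in\C^{\V^\bullet}$ for $k\ge1$, and $Y_v=0$ for $v\in\V^*$. Divide \eqref{crit} by $t^{2\delta_v}=t^{\delta_v^++\delta_v^-}$ and take logarithms. We get the equivalent system $Y=\Psi(s,Y)$, where
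$$\Psi(s,Y)_v=\frac12\log\sum_{v\to w}s^{M(\delta_w-\delta_v^+)}e^{Y_w}-\frac12\log\sum_{u\to v}s^{M(\delta_v^--\delta_u)}e^{-Y_u}.$$
In each sum the exponents of $s$ are non-negative integers, and at least one of them is zero. Hence $\Psi$ is real analytic near $\{0\}\times\R^{\V^\bullet}$, and $\Psi(0,\cdot)$ has the form required in Lemma \ref{contraction}. The constant term of our system is $y^{(0)}=\Psi(0,y^{(0)})$, which therefore has exactly one real solution.

\smallskip\noindent\emph{Higher coefficients.}
Let $J$ be the Jacobian matrix of $\Psi(0,\cdot)$ at $y^{(0)}$. As the derivative of a contraction it has operator norm less than $1$, so $\Id-J$ is invertible. Expand $\Psi$ in its Taylor series at $(0,y^{(0)})$. For $k\ge1$, the coefficient of $s^k$ in $Y=\Psi(s,Y)$ gives
\begin{equation}\label{higher}
(\Id-J)\,y^{(k)}=P_k\big(y^{(1)},\dots,y^{(k-1)}\big),
\end{equation}
where $P_k$ is a polynomial map with real coefficients. Solving for $y^{(1)},y^{(2)},\dots$ in turn, we see that these equations have exactly one complex solution.

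Thus \eqref{crit} has exactly one positive solution over $\C((t^{1/M}))$ whenever $M\delta$ is integral. Any two positive solutions over $\K$ are defined over a common field of this kind, so they coincide. This proves that $p_\lambda$ exists and is unique.

\subsection*{The valuation of $\W(p_\lambda)$}
Let $\Psi_{\mathrm{trop}}$ be the contraction defined by the right hand side of \eqref{trop}. Consider the Gelfand--Zetlin polytope
$$\Delta_\lambda=\{y\in\R^\V:\ y_{v_{ii}}=\lambda_i\text{ for all }i,\ \ y_u\le y_v\text{ for every arrow }u\to v\}.$$
It is closed, and since $\lambda$ is dominant it contains the point $y_{v_{ij}}=\lambda_j$. For $y\in\Delta_\lambda$ and an arrow $u\to v$ we have
$$\Psi_{\mathrm{trop}}(y)_u\le\tfrac12(y_u+y_v)\le\Psi_{\mathrm{trop}}(y)_v.$$
Indeed, if $u\in\V^\bullet$ then the first inequality follows from $y_u^-\le y_u$ and $y_u^+\le y_v$, and if $u\in\V^*$ it follows from $\Psi_{\mathrm{trop}}(y)_u=y_u\le y_v$. The second inequality is symmetric. So $\Psi_{\mathrm{trop}}$ preserves $\Delta_\lambda$, and its fixed point $\delta$, being a limit of iterates, lies in $\Delta_\lambda$. By Lemma \ref{chart}, $\val(\W(p_\lambda))$ is the minimum of $\delta_v-\delta_u$ over all arrows $u\to v$, and so is non-negative.

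\subsection*{The weight of $p_\lambda$}
Write $b=p_\lambda$, fix $i<n$, and consider the rational curve
$$b(a)=\bx_i(a)\,b\,\bx_i(a'),\qquad a'=-\frac{a\,b_{i+1,i+1}}{b_{ii}+a\,b_{i+1,i}},$$
which passes through $b$ at $a=0$. The only entry of $b(a)$ above the diagonal which could be non-zero is in position $(i,i+1)$, and $a'$ is chosen to make it vanish. Hence the curve lies in $Z_q$, and $\W(b(a))=\W(b)+a+a'$. Since $b$ is critical, the derivative $1-b_{i+1,i+1}/b_{ii}$ at $a=0$ is zero. So all diagonal entries of $b$ are equal, which means that $\mathrm{wt}(b)=\Id$ in $PGL_n$. Theorem \ref{main} is proved.\qed

\begin{example}
Take $n=3$ and $\lambda=(3,1,0)$. The equations \eqref{crit} are
$$x_{21}^2=\frac{t^3}{x_{31}^{-1}+t^{-1}},\qquad x_{31}^2=x_{21}x_{32},\qquad x_{32}^2=t+x_{31}.$$
The solution of \eqref{trop} is $(\delta_{v_{21}},\delta_{v_{31}},\delta_{v_{32}})=(\frac{13}6,\frac43,\frac12)$, and $p_\lambda$ has coordinates
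$$x_{21}=t^{13/6}(1+t^{1/3})^{-1/2},\qquad x_{31}=t^{4/3},\qquad x_{32}=t^{1/2}(1+t^{1/3})^{1/2}.$$
\end{example}

\section{Integrality of $p_\lambda$}

The study of integrality in \cite[\S6]{J} draws on two facts from the original proof of the theorem: the tropical equations have only one solution, and $p_\lambda$ is integral exactly when that solution is. Our proof gives both, and also gives convergence.

\begin{cor}
The system \eqref{trop}, with $\delta_{v_{ii}}=\lambda_i$, has a unique real solution $\delta$, namely the valuation of $\theta^{-1}(p_\lambda)$. If $M$ is a positive integer and $M\delta$ is integral, then the coordinates of $\theta^{-1}(p_\lambda)$ lie in $\R((t^{1/M}))$ and converge for small $t>0$. Moreover $p_\lambda\in Z(\C((t)))$ if and only if $\delta$ is integral.
\end{cor}

\begin{proof}
The first statement was proved above. The coefficients are real by \eqref{higher}. Since $\Id-J$ is invertible, the implicit function theorem gives an analytic solution of $Y=\Psi(s,Y)$ near $(0,y^{(0)})$, and its Taylor series must be the formal solution. Finally, the open embedding $\theta$ is defined over $\C((t))$, so $p_\lambda\in Z(\C((t)))$ if and only if all $x_v$ lie in $\C((t))$. This forces $\delta$ to be integral, and the converse is the case $M=1$.
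\end{proof}

\end{document}
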